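\documentclass[leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\lam}{\lambda}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ft}{\mathsf t}
\newcommand{\g}{\mathfrak g}
\newcommand{\Yh}{\widehat Y}

\begin{document}

\title[Elliptic currents and Bethe vectors]
{Elliptic current algebra symmetry\\ of the eight-vertex model at roots of unity\\ and Bethe vectors}
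\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic current algebra symmetry of the eight-vertex model of even length is constructed at rational anisotropy. For the homogeneous chain with real couplings, outside a discrete set of moduli, the whole state space is decomposed into tensor products of two-dimensional evaluation modules, labelled by solutions of the Bethe equations.
\end{abstract}
\maketitle

\section*{Introduction}

In this paper we determine the symmetry algebra of the eight-vertex model at a rational anisotropy $\eta=r/\ell$, and decompose the state space of a chain of even length $N$ under it.

Baxter \cite{bax73} built eigenvectors at rational $\eta$ as sums of path vectors. Takhtajan and Faddeev \cite{TF} made the construction algebraic, and Takebe \cite{T} collected such sums into the space of Bethe vectors on which his elliptic difference equations act. These vectors contain free parameters which do not enter the eigenvalues, and the spectrum is highly degenerate.

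For the six-vertex model the degeneracy is explained by the loop algebra of $sl_2$ \cite{DFM}; see also \cite{K}. For the eight-vertex model, Deguchi \cite{D} constructed families of degenerate eigenvectors. Fabricius and McCoy predicted the multiplicities from a conjectural functional relation \cite{FM03}, and found an operator which adds a complete string to a Bethe vector \cite{FM06}. To our knowledge the symmetry algebra has not been identified and the multiplicities have not been proved. Completeness is discussed in \cite{bax02}, and the recent paper \cite{JLMT} leaves rational $\eta$ aside. The six-vertex argument does not carry over, because it uses the conserved spin and the point at infinity of the spectral parameter.

We use the winding number of a closed path in place of the spin. Its average over Baxter's path vectors is an explicit operator $J(\mu,\lam)$, which we call the current. We prove the following.
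\begin{itemize}
\item A regular solution of the Bethe equations with $m$ roots and no complete string gives a multiplet of dimension exactly $2^n$, where $n=(N-2m)/\ell$ (Theorem \ref{thm:dim}).
\item When an associated theta function $P$ has simple zeros, the currents act on the multiplet as the elliptic current algebra of the isogenous curve $\C/(\Z+\tau\Z+\eta\Z)$. The multiplet is the tensor product of the two-dimensional evaluation modules at the zeros of $P$ (Theorem \ref{thm:main} (i)).
\item For the homogeneous chain with imaginary $\tau$, outside a discrete set, these irreducible multiplets fill the state space (Theorem \ref{thm:main} (ii)).
\end{itemize}
For even $r$ a multiplet is an eigenspace of the transfer matrix. For odd $r$ it combines two opposite eigenvalues.

We borrow several ideas. Treating scalar products as solutions of a linear system is due to Belliard and Slavnov \cite{BS}, and was applied to this model in \cite{SZZ}. We solve that system by a Fourier--Mukai transform. The realization of paths by theta functions follows \cite{FTV}, and the use of Hermiticity to exclude multiple zeros is modelled on \cite{MTV}. The commutation relations come from Baxter's argument for the commutativity of $Q$ operators \cite{bax73}, applied to paths which wind.

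\medskip
The first section introduces the space of paths and the current. The dimension of a multiplet is computed in the second section, and the symmetry is established in the third. Conventions are collected in the appendix.

\section{Space of paths}

Let $\eta=r/\ell$ with coprime integers $r\ge1$ and $\ell\ge3$, and let $N$ be even. Put
$$\Gamma=\Z+\tau\Z,\quad \Gamma'=\ell^{-1}\Z+\tau\Z,\quad E=\C/\Gamma,\quad E'=\C/\Gamma'.$$
See Appendix \ref{app} for $[u]$, $R(u)$, $\phi(x)$ and $\langle\,,\rangle$. We fix $z_1,\dots,z_N$ with
\begin{equation}\label{irr}
z_i-z_j\notin\eta+\Gamma\quad\text{for all }i,j;
\end{equation}
they may coincide. On $\cH=(\C^2)^{\otimes N}$ we consider
$$T(u)=R_{01}(u-z_1)\cdots R_{0N}(u-z_N),\qquad t(u)=\operatorname{tr}_0T(u),\qquad \Sigma=(\sigma^1)^{\otimes N},$$
and we write $a(u)=\prod_j[u-z_j]$.

\subsection*{Path vectors}

Fix $\lam^\circ\in\C$ outside a countable set.

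\begin{defn}
A \emph{path} is a sequence $\bl=(\lam_0,\dots,\lam_N)$ in $\lam^\circ+\eta\Z$ with $\lam_j-\lam_{j-1}=\eps_j\eta$, $\eps_j=\pm1$. Its \emph{path vector} is
$$|\bl;\mu\rangle=\bigotimes_j\phi(\eps_j\lam_{j-1}+z_j-\mu).$$
The path is \emph{closed} if its \emph{winding number} $h=(\lam_N-\lam_0)/r$ is an even integer. It is \emph{even} if $\lam_0\in\lam^\circ+2\eta\Z$, and \emph{odd} otherwise.
\end{defn}

For two paths with $\lam'_j=\lam_j+\delta_j\eta$, $\delta_j=\pm1$, put $W(\bl',\bl|u;z)=\prod_{j=1}^NW_j$, where
\begin{equation}\label{W}
W_j=\begin{cases}
[u-z_j+\eta],&\delta_{j-1}=\delta_j=\eps_j,\\
[u-z_j][\lam_j]/[\lam_{j-1}],&\delta_{j-1}=\delta_j=-\eps_j,\\
[\lam_{j-1}-\eps_j(u-z_j)]/[\lam_{j-1}],&\delta_{j-1}=-\delta_j=\eps_j.
\end{cases}
\end{equation}
Iterating \eqref{face} gives, for fixed $\delta_N$,
\begin{equation}\label{TW}
T(u)\,\phi(\delta_N\lam_N+u-\mu)\otimes|\bl;\mu\rangle
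=\sum_{\bl'}W(\bl',\bl|u;z)\,\phi(\delta_0\lam_0+u-\mu)\otimes|\bl';\mu\rangle .
\end{equation}
Let $A(u)$, $B(u)$, $D(u)$ be the parts of the matrix $W$ with $(\delta_0,\delta_N)=(+,+)$, $(+,-)$, $(-,-)$.

Let $U$ be the vector space whose basis is the set of closed paths modulo translation by $2r$. It is the sum of the subspaces $U_k$ of paths with $k$ downward steps, $k\equiv N/2\bmod\ell$, and $h=(N-2k)/\ell$ on $U_k$. We write $\psi=\psi_e+\psi_o$ for the even and odd parts of a vector. Translation by $r$ is an involution $S$ of $U$. The face transfer matrices $\ft(u)=A(u)+D(u)$ reverse the parity, and commute with each other and with $S$ and $h$ (cf.\ \cite{FV}). For closed paths with $\delta_0=\delta_N$,
\begin{equation}\label{transp}
W(\bl',\bl|u;z)\prod_{j=1}^N[\lam'_j]=W(\bl,\bl'|-u-\eta;-z)\prod_{j=1}^N[\lam_j].
\end{equation}
Indeed, the ratio of the $j$-th weights is $\pm[\lam_j]/[\lam_j']$. The sign is plus only in the third case of \eqref{W}, which occurs an even number of times.

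Define $Y(\mu):U\to\cH$ and $X(\mu):\cH\to U$ by
$$Y(\mu)\bl=|\bl;\mu\rangle,\qquad
X(\mu)\Phi=\sum_{\bl}\frac{\langle\Phi,\bigotimes_j\phi(-\eps_j\lam_j+z_j-\mu)\rangle}{\prod_j[\eps_j\lam_{j-1}]}\,\bl ,$$
and write $X=X_e+X_o$ according to the parity of $\bl$. Then
\begin{equation}\label{inter}
tY=Y\ft,\quad Xt=\ft X,\quad Y(\mu+r)=Y(\mu)S=\Sigma^rY(\mu),\quad X\Sigma^r=SX.
\end{equation}
The first relation is the trace of \eqref{TW}. The second follows from the first and \eqref{transp}: the adjoint of $t(u;z)$ for $\langle\,,\rangle$ is $t(-u-\eta;-z)$, and the vector in the definition of $X$ is $|\bl;-\mu-\eta\rangle$ formed with $-z$. The others follow from \eqref{phi}.

By \eqref{tri}, $T(\mu)$ acts triangularly on a closed path vector. This gives Baxter's equation
\begin{equation}\label{TY}
t(\mu)Y(\mu)=a(\mu+\eta)Y(\mu-\eta)+a(\mu)Y(\mu+\eta).
\end{equation}

\subsection*{Fusion}

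For a function or a commuting family $\Lambda(u)$, define $C_d=C_d[\Lambda](\beta)$ by $C_0=0$, $C_1=a(\beta+\eta)$ and
\begin{equation}\label{rec}
\Lambda(\gamma)C_d=a(\gamma+\eta)C_{d-1}+a(\gamma)C_{d+1},\qquad\gamma=\beta+d\eta.
\end{equation}
Let $Z_d$ be the part of $X(\beta)Y(\beta+d\eta)$ which changes the parity by $d-1$. By \eqref{inter} and \eqref{TY}, $Z_d$ commutes with $\ft$, satisfies \eqref{rec} with $\Lambda=\ft$, and $Z_{d+\ell}=Z_dS$.

\begin{prop}\label{fusion}
For $d\le\ell$, $C_d[t]$ and $C_d[\ft]$ are entire in $\beta$. Moreover
$$Y(\beta+r)X_e(\beta)=C_\ell[t],\qquad Z_\ell=C_\ell[\ft],\qquad Z_{\ell-1}=C_{\ell-1}[\ft]+a(\beta)S .$$
\end{prop}

For $t$ we use Sklyanin's difference operators \cite{S}. With $\gamma=\beta+d\eta$ they are
$$(L_j^{(d)}f)(\lam)=\sum_{\eps=\pm1}
\frac{\phi(\eps\lam+z_j-\gamma)\,\langle\,\cdot\,,\phi(-\eps\lam-\eta+z_j-\beta)\rangle}{[\eps\lam]}\,f(\lam+\eps\eta),$$
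where the coefficients act on the $j$-th site. Let $\cS_d$ be the $d$-dimensional space of forms of degree $d-1$ in the components of $\phi(\lam)$. The maps $f\mapsto\phi f$ and $F\mapsto\langle\phi,F\rangle$ give an exact sequence
$$0\to\cS_{d-1}\to\C^2\otimes\cS_d\to\cS_{d+1}\to0 .$$
By \eqref{tri} they intertwine $R_{0j}(\gamma-z_j)L_j^{(d)}$ with $[\gamma-z_j+\eta]L_j^{(d-1)}$ and $[\gamma-z_j]L_j^{(d+1)}$ respectively. On constants $L_j^{(1)}$ is the scalar $[z_j-\beta-\eta]$. By induction, $L_j^{(d)}$ preserves $\cS_d$, and the trace of $L_1^{(d)}\cdots L_N^{(d)}$ over $\cS_d$ is $C_d[t]$. Restriction to the $\ell$ points of $\lam^\circ+2\eta\Z$ modulo $2r$ identifies $\cS_\ell$ with all functions on them. In this basis the trace is $Y(\beta+r)X_e(\beta)$.

For $\ft$ we start from the matrix element
\begin{multline}\label{XY}
(X(\beta)Y(\gamma))_{\bl,\bl'}\\
=\prod_j\frac{\bigl[z_j+\frac12(\eps'_j\lam'_{j-1}-\eps_j\lam_{j-1}-\beta-\gamma-\eta)\bigr]
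\bigl[\frac12(\eps'_j\lam'_{j-1}+\eps_j\lam_{j-1}+\beta-\gamma+\eta)\bigr]}{[\eps_j\lam_{j-1}]},
\end{multline}
and for the moment we do not identify translated paths. Let $\gamma=\beta+d\eta$ with $0\le d\le\ell$, and let $e_j=(\lam'_j-\lam_j)/\eta\equiv d-1\bmod2$. The second factor vanishes if $e$ rises from $d-1$ or falls from $1-d$, modulo $2\ell$. For a non-zero entry, therefore, $e_N=e_0$, and one of the following holds for all $j$ at once:
$$|e_j|<d,\qquad e_j>d,\qquad e_j<-d.$$
Let $Z_d^0$ consist of the entries of the first kind. Then $Z^0_0=0$ and $Z_1^0=a(\beta+\eta)$.

We claim that $Z_d^0$ satisfies \eqref{rec}. In the recursion for $Z_d$, the inner parts contribute only where all $|e_j|\le d$. The other parts contribute only where all $e_j\ge d$ or all $e_j\le-d$. So only the entries with $\bl'=\bl\pm d\eta$ need checking, and by the symmetry $\lam\mapsto-\lam$ we take the plus sign.

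When $\bl'=\bl+(d-1)\eta$, the $j$-th factor of \eqref{XY} is $[z_j-\beta-\eta]$ for $\eps_j=1$ and $[z_j-\gamma][\lam'_{j-1}]/[\lam_{j-1}]$ for $\eps_j=-1$. In the entry $(\bl,\bl+d\eta)$ of $\ft(\gamma)Z_d^0$ the only intermediate path is $\bl+\eta$. By \eqref{W}, the ratio of this entry to that of $a(\gamma)Z_{d+1}^0$ is $\prod_j[\lam_j+\eta]/[\lam_{j-1}+\eta]=1$. Hence $Z_d^0=C_d[\ft]$.

Modulo $2\ell$ there are no further entries for $d=\ell$. For $d=\ell-1$ there remains $\bl'=\bl+r$, where \eqref{XY} equals $\prod_j[z_j-\beta][\lam_j]/[\lam_{j-1}]=a(\beta)$. This proves the proposition.

\subsection*{Current}

\begin{defn}
Let $\Pi(\bl;\mu)$ be the tensor product over $j$ of the projections onto $\phi(\eps_j\lam_{j-1}+z_j-\mu)$ along $\phi(-\eps_j\lam_{j-1}+z_j-\mu)$. Summing over the even closed paths modulo $2r$, put
$$\Theta(\mu,\lam^\circ)=\sum_{\bl}\Pi(\bl;\mu),\qquad
J(\mu,\lam^\circ)=\Bigl(\sum_{\bl}h(\bl)\,\Pi(\bl;\mu)\Bigr)\Theta(\mu,\lam^\circ)^{-1}.$$
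We call $J$ the \emph{current}.
\end{defn}

The two sums are $Y(\mu)X_e(\mu-\eta)/a(\mu)$ and $Y(\mu)hX_e(\mu-\eta)/a(\mu)$. We shall see that $\Theta$ is a non-zero scalar on each regular multiplet, so that $J$ is defined there.

\section{Dimension of a multiplet}

By a theta function of order $m$ we mean an entire $f$ with $f(u+1)=\pm f(u)$ and $f(u+\tau)=\mathrm{const}\cdot e^{-2\pi imu}f(u)$. A \emph{complete string} is a subset $x+\eta\Z$ of $E$.

\begin{defn}
Let $\Lambda(u)$ be entire with the quasi-periodicity of $t(u)$, and let $s=\pm1$. The \emph{multiplet} $\cH_{\Lambda,s}$ is the sum of the joint eigenspaces of $(t(u),\Sigma^r)$ for $(\Lambda(u),s)$ and $(-\Lambda(u),(-1)^\ell s)$. The pair $(\Lambda,s)$ is \emph{regular} if:
\begin{enumerate}
\item[(a)] $\Lambda(u)\Lambda(u-\eta)-a(u+\eta)a(u-\eta)$ is divisible by $a(u)$;
\item[(b)] there is a theta function $Q$ of order $m\equiv N/2\bmod\ell$, with no complete string of zeros, such that $Q(u+r)=sQ(u)$ and
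\begin{equation}\label{TQ}
\Lambda(u)Q(u)=a(u+\eta)Q(u-\eta)+a(u)Q(u+\eta);
\end{equation}
\item[(c)] the following function is not identically zero:
$$P(u)=\sum_{i=1}^{\ell}\frac{a(u+i\eta)}{Q(u+(i-1)\eta)\,Q(u+i\eta)} .$$
\end{enumerate}
\end{defn}

The absence of poles in $\Lambda$ is the system of Bethe equations for the zeros of $Q$. Condition (a) follows from \eqref{TQ} unless $Q$ vanishes at both $z_j$ and $z_j-\eta$ for some $j$. The function $P$, which appears in \cite{FM03}, is entire by Lemma \ref{local} below. It therefore has
$$n=(N-2m)/\ell$$
zeros on $E'$. For even $r$ we have $s=1$, and the multiplet is the eigenspace of $t(u)$ for $\Lambda(u)$.

\begin{thm}\label{thm:dim}
A joint eigenvalue $(\Lambda,s)$ of $(t,\Sigma^r)$ with $C_\ell[\Lambda]\not\equiv0$ is regular. For every regular pair, $\dim\cH_{\Lambda,s}=2^n$.
\end{thm}

Let $U_{\Lambda,s}$ be the joint eigenspace of $(\ft(u),S)$. If $\psi\in U_{\Lambda,s}$, then $\psi^-=\psi_e-\psi_o$ has eigenvalue $(-\Lambda,(-1)^\ell s)$.

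We first prove the first assertion. Condition (a) holds because $C_3[t]$ is entire; in particular $\Lambda\ne0$. For an eigenvector $\Phi$ put $\psi=X(\beta)\Phi$, with $\beta$ generic. Proposition \ref{fusion} gives $Y(\beta+r)(\psi+\psi^-)=2C_\ell\Phi$, so $Y(\mu)\psi\not\equiv0$. Since
$$\sum_j\eps_j\lam_{j-1}=\frac{\lam_N^2-\lam_0^2}{2\eta}-\frac{N\eta}2,$$
\eqref{phi} gives $Y(\mu+\tau)=\mathrm{const}\cdot e^{-\pi iN\mu}(\sigma^3)^{\otimes N}Y(\mu)$ on each $U_k$. Apply $Y(\mu)$ to a suitable $U_k$-component of $\psi$, and pair with a joint eigencovector of $\Sigma$ and $(\sigma^3)^{\otimes N}$. By \eqref{TY} we get a non-zero solution of \eqref{TQ} of order $N/2$. Its complete strings are removed by dividing by functions $e^{\pi i\ell u}\theta_{11}(\ell(u-x);\ell\tau)$, which have period $1/\ell$. This gives (b). Finally \eqref{rec} is solved by
$$C_d=Q(\beta)Q(\beta+d\eta)\sum_{i=1}^d\frac{a(\beta+i\eta)}{Q(\beta+(i-1)\eta)Q(\beta+i\eta)},$$
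so (c) follows from
\begin{equation}\label{CP}
C_\ell[\Lambda](\beta)=sQ(\beta)^2P(\beta).
\end{equation}

From now on $(\Lambda,s)$ is regular. The second assertion follows from the next two propositions. Let $\iota=t(u)/\Lambda(u)$, an involution of $\cH_{\Lambda,s}$.

\begin{prop}\label{iso}
For generic $\mu$ the map $\Yh(\mu,\lam^\circ):\psi\mapsto Y(\mu)\psi_e/Q(\mu)$ is an isomorphism $U_{\Lambda,s}\to\cH_{\Lambda,s}$. Both $\Yh$ and $P\Yh^{-1}$ are entire in $\mu$, and
\begin{equation}\label{shift}
\Yh(\mu+\eta,\lam^\circ)=\Yh(\mu,\lam^\circ+\eta)=\iota\Yh(\mu,\lam^\circ).
\end{equation}
On the multiplet, $\Theta=Q(\mu)Q(\mu-\eta)P(\mu)/a(\mu)$ and $J=\Yh h\Yh^{-1}$.
\end{prop}

\begin{prop}\label{facedim}
For $k=m+j\ell$, the left and the right eigenspaces of $(\ft,S)$ on $U_k$ for $(\Lambda,s)$ have dimension $\binom nj$. They vanish unless $0\le j\le n$.
\end{prop}

To prove Proposition \ref{iso}, consider \eqref{TQ} on a generic coset $\beta+\eta\Z$. The solution $C_d$ is not multiplied by $s$ under $d\mapsto d+\ell$, because $C_0=0\ne C_\ell$. So the solutions which are so multiplied are proportional to $Q$. Hence $Y(\mu)\psi/Q(\mu)$ is periodic and $Y(\mu)\psi^-/Q(\mu)$ is antiperiodic under $\mu\mapsto\mu+\eta$. These two vectors lie in the two summands of the multiplet, which gives \eqref{shift}.

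By Proposition \ref{fusion} and \eqref{CP}, $Z_0\psi=Q^2P\psi$, that is,
\begin{equation}\label{inv}
X_o(\mu)Y(\mu)\psi_e=Q(\mu)^2P(\mu)\psi_o,\qquad X_e(\mu)Y(\mu)\psi_o=Q(\mu)^2P(\mu)\psi_e .
\end{equation}
Since $\psi_o$ determines $\psi$, the map $\Yh$ is injective. It is surjective by the first formula of Proposition \ref{fusion}. The poles of $\Yh$ and of $P\Yh^{-1}$ are zeros of $Q$, and by \eqref{shift} they form complete strings. So there are none. The last statement follows from \eqref{shift} and the second formula of \eqref{inv} at $\mu-\eta$.

The rest of the section proves Proposition \ref{facedim}. By \eqref{transp} it suffices to treat left eigenvectors, since $(\Lambda(-u-\eta),s)$ is regular for $-z$ with the same $m$. The reflection $\lam\mapsto-\lam$ preserves \eqref{W} and exchanges $j$ and $n-j$, so we assume $j\le n$.

On $U_0$ the joint eigenvalues are $(\zeta a(u+\eta)+\zeta^{-1}a(u),\zeta^\ell)$ with $\zeta^{2\ell}=1$. They are simple, and ours is among them exactly when $Q$ is an exponential, that is, when $m=0$. So we also assume $k\ge1$.

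\subsection*{Bethe vectors}

Let $\Omega_\lam$ be the path starting at $\lam$ with all steps upward. By \eqref{W},
$$A(u)\Omega_\lam=a(u+\eta)\Omega_{\lam+\eta},\qquad D(u)\Omega_\lam=a(u)\frac{[\lam+N\eta]}{[\lam]}\Omega_{\lam-\eta}.$$
The Yang--Baxter equation and \eqref{face} give the relations of the algebraic Bethe Ansatz \cite{TF,T,FV}. The operators $B(x)$ commute, and on a path with ends $\lam_0,\lam_N$,
\begin{align*}
[x-u][\lam_N+\eta]A(u)B(x)&=[x-u+\eta][\lam_N]B(x)A(u)-[\lam_N+u-x]B(u)A(x),\\
[u-x][\lam_0+\eta]D(u)B(x)&=[u-x+\eta][\lam_0]B(x)D(u)-[\lam_0+u-x]B(u)D(x).
\end{align*}

Put
$$\Psi_\lam(x_1,\dots,x_k)=\frac{B(x_1)\cdots B(x_k)\Omega_{\lam-k\eta}}{\prod_{i=0}^k[\lam+i\eta]}\in U_k .$$
Write $x^p$ for $(x_0,\dots,x_k)$ with $x_p$ omitted, and $\Delta_p=\prod_{i\ne p}[x_i-x_p]$. Moving $A(x_0)$ and $D(x_0)$ to the right in the usual way, we obtain
\begin{multline}\label{offshell}
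\sum_{p=0}^k\frac1{\Delta_p}\Bigl(g(x_p)\ft(x_p)\Psi_\lam(x^p)
-a(x_p+\eta)g(x_p-\eta)\Psi_{\lam+\eta}(x^p)\\
-a(x_p)g(x_p+\eta)\Psi_{\lam-\eta}(x^p)\Bigr)=0
\end{multline}
for $g(u)=[\lam+x_0-u]\prod_{i=1}^k[x_i-u]$. Permuting $x_0,\dots,x_k$ and taking linear combinations, we get \eqref{offshell} for every entire $g$ with the same quasi-periodicity.

\begin{lem}\label{basis}
For any $N,k$ and generic $\lam$, let $\cF_{N,k}(\lam)$ be the space of symmetric entire functions $F(x_1,\dots,x_k)$ which have the quasi-periodicity of $a(x)[x-\lam]/[x]$ in each variable and for which
\begin{equation}\label{wheel}
F(x-\eta,x,x_3,\dots,x_k)\ \text{is divisible by}\ a(x).
\end{equation}
The coordinates of $B(x_1)\cdots B(x_k)\Omega_\lam$ form a basis of $\cF_{N,k}(\lam)$.
\end{lem}

The quasi-periodicity is read off from \eqref{W} for the variable which acts first. The product $R_{0j}(x-\eta-z_j)R_{0'j}(x-z_j)$ preserves the symmetric tensors of the spaces $0,0'$ and kills them at $x=z_j$. By \eqref{TW}, $B(x-\eta)B(x)$ is obtained by applying these products to $\phi(-\lam_N+x-\mu)^{\otimes2}$. This gives \eqref{wheel}.

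Now restrict $F\in\cF_{N,k}(\lam)$ to $x_1=z_N$. By \eqref{irr} and \eqref{wheel}, the kernel and the image of the restriction are contained in
$$\prod_i[x_i-z_N]\cdot\cF_{N-1,k}(\lam),\qquad \prod_{i>1}[x_i-z_N+\eta]\cdot\cF_{N-1,k-1}(\lam+\eta).$$
By \eqref{W}, the coordinates with $\eps_N=1$ are the first prefactor times the coordinates for $(N-1,k,\lam)$. The restrictions of those with $\eps_N=-1$ are the second prefactor times the coordinates for $(N-1,k-1,\lam+\eta)$. Both statements hold up to non-zero constants. Since $\cF_{N,0}=\C$ and $\cF_{0,k}=0$ for $k>0$, the lemma follows by induction.

\subsection*{Fourier--Mukai transform}

Let $\cO_c$ be the line bundle on $E'$ whose sections have period $1/\ell$ and are multiplied by $e^{2\pi ic}$ under $u\mapsto u+\tau$. Multiplication by $e^{2\pi i\ell u}$ identifies $\cO_c$ with $\cO_{c+\ell\tau}$, so $c$ runs over the dual curve $\widehat E=\C/(\Z+\ell\tau\Z)$.

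We recall the following from \cite{Mu}. If a coherent sheaf $\mathcal G$ on $E'$ has $H^1(\mathcal G\otimes\cO_c)=0$ for all $c$, then the spaces $H^0(\mathcal G\otimes\cO_c)$ form a vector bundle $\widehat{\mathcal G}$ on $\widehat E$, of rank $\deg\mathcal G$ and degree $-\operatorname{rank}\mathcal G$. This functor is exact and fully faithful. It takes the points of $E'$ bijectively to the line bundles of degree $0$.

Let $Q(u+1)=\sigma Q(u)$, so that $\sigma^r=s$. The entire functions with
$$f(u+1)=\sigma f(u),\qquad f(u+\tau)=e^{-2\pi i(ku-c)}f(u)$$
form the fibre $\widehat\cV_c$, where $\cV$ is the direct image on $E'$ of a line bundle on $E$. Likewise the functions with the quasi-periodicity of $\Lambda f$ form $\widehat\cE_c$. The bundles $\cV$ and $\cE$ have rank $\ell$ and degrees $k$ and $N+k$. Since $(N/2-k)\eta\in\Z$, the formula
$$(\cD f)(u)=\Lambda(u)f(u)-a(u+\eta)f(u-\eta)-a(u)f(u+\eta)$$
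defines an $\cO_{E'}$-linear map $\cD:\cV\to\cE$.

There is a theta function $\vartheta$ of order one such that $g(u)=f(u)\vartheta(\lam+x_0+\dots+x_k-c-u)$ is allowed in \eqref{offshell} for all $c$ and all $f\in\widehat\cV_c$. For a covector $\chi$ on $U_k$ with $\chi S=s\chi$, put
$$\omega_c(x)=\prod_{i<i'}[x_i-x_{i'}]\ \sum_{\lam}\vartheta(\lam+x_1+\dots+x_k-c)\,\chi(\Psi_\lam(x)).$$
The summand has period $r$ in $\lam$, and $\lam$ runs over the $\ell$ points of $\lam^\circ+\eta\Z$ modulo $r$.

Comparison of multipliers shows that $\omega$ is a section of $\wedge^k\widehat\cE\otimes\cL$. Here $\cL$ has degree $\ell$, with multiplier $\mathrm{const}\cdot e^{-2\pi i\ell(c-\lam^\circ)}$ under $c\mapsto c+\ell\tau$. As functions of $c$, the $\ell$ coefficients $\vartheta$ form a basis of the relevant theta functions on $\widehat E$. By Lemma \ref{basis}, $\chi\mapsto\omega$ is thus a bijection onto the sections which satisfy \eqref{wheel}.

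We claim that $\chi\ft(u)=\Lambda(u)\chi$ if and only if
\begin{equation}\label{wedge}
\cD f\wedge\omega_c=0\qquad\text{for all }c\text{ and all }f\in\widehat\cV_c .
\end{equation}
Apply $\chi$ to \eqref{offshell}, sum over $\lam$, and shift $\lam$ in the last two terms. This shows that \eqref{wedge} is equivalent to
$$\sum_p\frac{f(x_p)}{\Delta_p}\sum_\lam\vartheta\Bigl(\lam+\sum_{i\ne p}x_i-c\Bigr)\,
\chi\bigl((\ft(x_p)-\Lambda(x_p))\Psi_\lam(x^p)\bigr)=0 ,$$
which holds for an eigenvector. Conversely, take $f$ with zeros $x_1,\dots,x_k$, so that only $p=0$ remains. Replacing $f$ by $e^{2\pi iqu}f$, $q\in\Z$, multiplies the $\lam$-th term by $e^{2\pi iq\lam}$, up to a common factor. So each term vanishes, and $\chi$ is an eigenvector by Lemma \ref{basis}.

Let $\cK\subset\cE$ be the subsheaf on which
$$e'(f)=\Lambda(u-\eta)f(u)+a(u+\eta)f(u-\eta)\bmod a(u)$$
vanishes. By \eqref{irr} and (a), both coefficients are units modulo $a(u)$, and $\cI=\cD\cV$ lies in $\cK$. The quotient $\cE/\cK$ has length $N$ and is supported at the $z_j$. Thus $\deg\cK=k$.

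\begin{lem}\label{local}
The function $P$ is entire. The kernel of $\cD$ is a line bundle of degree $j$, and the torsion subsheaf $\cT$ of $\cK/\cI$ is isomorphic to $\cO_{E'}/(P)$.
\end{lem}

We work near a point of $E'$, and choose a lift at which $a\ne0$. A subscript $i$ denotes the value at $u+i\eta$. Local coordinates on $\cK$ are given by $f_i$ when $a_i$ is a unit and by $(\Lambda_{i-1}f_i+a_{i+1}f_{i-1})/a_i$ otherwise, for $0\le i<\ell$. By (a), the $i$-th coordinate of $\cD f$ is a unit times $f_{i+1}$, plus a holomorphic combination of earlier values of $f$.

We can therefore eliminate $f_1,f_2,\dots$ in turn. This identifies the kernel and the cokernel of $\cD:\cV\to\cK$ with those of $\mathsf M-s$, where $\mathsf M$ is the holomorphic $2\times2$ matrix taking $(f_{-1},f_0)$ to $(f_{\ell-1},f_\ell)$ for solutions of \eqref{TQ}.

We have $\det\mathsf M=1$. The vector $v=(Q_{-1},Q_0)$ is an eigenvector with eigenvalue $s$, and it does not vanish, because $Q$ has no complete string. Hence $\mathsf M-s=p\,v\det(v,\cdot)$ with $p$ holomorphic. Applying this to $(C_0,C_1)$ with $\beta=u-\eta$ and using \eqref{CP}, we find $p=\pm P/a$. The kernel consists of the multiples of $Q$ by holomorphic functions of period $1/\ell$, so it has degree $(k-m)/\ell$. The lemma is proved.

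\begin{lem}\label{linear}
Let $c$ be generic, $I=\cD\widehat\cV_c$ and $K=H^0(\cK\otimes\cO_c)$, and suppose $j\ge0$, so that $\dim I=k-j$. Then $\omega_c$ satisfies \eqref{wheel} and \eqref{wedge} if and only if $\omega_c\in(\wedge^{k-j}I)\wedge(\wedge^jK)$.
\end{lem}

Condition \eqref{wedge} means that $\omega_c=\alpha\wedge\omega'$, where $\alpha$ spans $\wedge^{k-j}I$ and $\omega'$ is a $j$-vector in a fixed complement of $I$. Let $e(f)=f(u)\bmod a(u)$. Condition \eqref{wheel} says that the double contraction of $\omega_c$ with $e$ and $e'$ vanishes. Since $e'$ kills $I$, this holds if $e'$ kills $\omega'$, and in particular if $j=0$.

Conversely, let $j\ge1$. One homogeneous component of the double contraction is $\pm e(\alpha)\wedge e'(\omega')$. Since $k\ge3$, the values of $f$ at $z_i$ and $z_i-\eta$ are independent, so for each $i$ some $\cD f$ is non-zero at $z_i$. Thus $e(\alpha)$ has a unit coefficient at each $z_i$, and $e'(\omega')=0$. This means $\omega'\in\wedge^jK$, which proves the lemma.

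We can now count. If $j<0$, then $\cD$ is injective on every $\widehat\cV_c$, and $\omega$ is a section of $\wedge^k\widehat\cV\otimes\cL$. This line bundle has degree $0$ and is non-trivial for generic $\lam^\circ$. So $\omega=0$.

Let $0\le j\le n$, and let $\cK_0\subset\cK$ be the preimage of $\cT$. The line bundle $\cK/\cK_0$ has degree $j-n\le0$, so $K=H^0(\cK_0\otimes\cO_c)$ for generic $c$. Likewise $I=H^0(\cI\otimes\cO_c)$ for generic $c$. The groups $H^1$ vanish for all $c$ for the quotient $\cI$ of $\cV$, and hence also for $\cK_0$. We get subbundles $\widehat\cI\subset\widehat\cK_0\subset\widehat\cE$ with $\widehat\cK_0/\widehat\cI=\widehat\cT$. By Lemma \ref{linear} the left eigenspace is
\begin{equation}\label{H0}
H^0(\widehat E,\ \wedge^j\widehat\cT\otimes\cL_1),\qquad \cL_1=\det\widehat\cI\otimes\cL .
\end{equation}
Since $\cI$ has rank $\ell-1$, we have $\deg\cL_1=1$. The bundle $\wedge^j\widehat\cT$ is an iterated extension of $\binom nj$ line bundles of degree $0$. So \eqref{H0} has dimension $\binom nj$. This proves Proposition \ref{facedim} and Theorem \ref{thm:dim}.

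\section{Elliptic current algebra}

\begin{defn}
The \emph{elliptic current algebra} $\g$ of $E'$ is the Lie algebra of meromorphic functions $\xi:\C\to sl_2$ with
$$\xi(w+1/\ell)=\sigma^1\xi(w)\sigma^1,\qquad\xi(w+\tau)=\sigma^3\xi(w)\sigma^3 .$$
\end{defn}

Let $\g_\mu\subset\g$ consist of the functions whose only poles are simple ones at $\mu+\Gamma'$. It has a basis $\varphi_b(w-\mu)\sigma^b$, $b=1,2,3$, where $\varphi_b$ has residue $1$ at $0$ and transforms by a non-trivial character of $\Gamma'$.

Put $\tilde\theta(x)=\theta_{11}(\ell x;\ell\tau)$, and let $\tilde\phi(x)$ be $\phi(\ell x)$ with $\tau$ replaced by $\ell\tau$. Define the following $2\times2$ matrix functions of $w$:
$$y(\mu,\lam)=\bigl(\tilde\phi(\lam+w-\mu),\ \tilde\phi(-\lam+w-\mu)\bigr),\qquad
\xi(\mu,\lam)=y\,\sigma^3y^{-1}\in\g_\mu .$$
The residue of $\xi(\mu,\lam)$ is nilpotent with image $\C\tilde\phi(\lam)$. So three generic values of $\lam$ give a basis of $\g_\mu$.

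Our main result is the following.

\begin{thm}\label{thm:main}
{\rm(i)} Let $(\Lambda,s)$ be regular, and suppose that the zeros $w_1,\dots,w_n$ of $P$ modulo $\Gamma'$ are simple. Then there is an isomorphism $\cH_{\Lambda,s}\cong(\C^2)^{\otimes n}$ under which
$$J(\mu,\lam)=\sum_{i=1}^n\xi(\mu,\lam)(w_i)^{(i)},\qquad t(u)=\pm\Lambda(u)\bigl((\sigma^1)^r\bigr)^{\otimes n},$$
where $(i)$ indicates the $i$-th tensor factor. In particular the currents act irreducibly on the multiplet.

{\rm(ii)} Let $z_1=\dots=z_N=0$. For all $\tau\in i\R_{>0}$ outside a discrete subset, $\cH$ is the direct sum of the regular multiplets, and each function $P$ has only simple zeros. If moreover $r$ is even, the transfer matrices and the currents generate the whole commutant of the transfer matrices.
\end{thm}

\subsection*{Commutation relations}

We write $\lam$ for $\lam^\circ$, and $\doteq$ for equality up to a scalar. Put
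$$\kappa_{\beta\gamma}(\lam,\lam')=\rho_+\rho_-,\qquad
\rho_\pm=\frac{\tilde\theta((\lam\pm\lam'+\beta-\gamma)/2)}{\tilde\theta((\lam\pm\lam'-\beta+\gamma)/2)} .$$
The proof of (i) rests on the identity
\begin{equation}\label{key}
\Yh(\gamma,\lam)\,\kappa_{\gamma\beta}(\lam,\lam')^{h/2}\,\Yh(\beta,\lam)^{-1}
\doteq\Yh(\beta,\lam')\,\kappa_{\beta\gamma}(\lam',\lam)^{h/2}\,\Yh(\gamma,\lam')^{-1}.
\end{equation}

To prove it, consider \eqref{XY} for an odd path on $\lam+\eta\Z$ and an even path on $\lam'+\eta\Z$, with winding numbers $h$ and $h'$. Divide it by the same entry with $\beta$ and $\gamma$ exchanged. Only the second factors survive.

At each step exactly one of $p=(\lam_j\pm\lam'_j)/2$ moves. A move from $p$ to $p+\eta$ contributes
$$\frac{[p+(\eta+\beta-\gamma)/2]}{[p+(\eta-\beta+\gamma)/2]},$$
and the reverse move contributes the inverse. Since $\prod_{i=0}^{\ell-1}[x+i\eta]\doteq\tilde\theta(x)$, the quotient is
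$$\rho_+^{(h+h')/2}\rho_-^{(h-h')/2}=\kappa_{\beta\gamma}(\lam,\lam')^{h/2}\kappa_{\beta\gamma}(\lam',\lam)^{h'/2}.$$
By \eqref{inv}, $X_o(\beta)$ inverts $\Yh(\beta,\lam)$ up to a scalar, so \eqref{key} follows.

The identity \eqref{key} also holds with $\Yh$ and $h$ replaced by $y$ and $\sigma^3$. Indeed, by \eqref{det}, the entries of $y(\beta,\lam)^{-1}y(\gamma,\lam')$ are given, up to a common scalar, by one factor of \eqref{XY} with $\eta=0$ and $\tilde\theta$ in place of $[\,\cdot\,]$. So every relation for $J$ which we derive from \eqref{key} holds for $\xi$ with the same coefficients. Scalar terms can be dropped from such relations, because $J$ is traceless by Proposition \ref{facedim}.

First differentiate \eqref{key} in $\gamma$ at $\gamma=\beta=\mu$. With $\mathsf A(\lam)=(\partial_\mu\Yh)\Yh^{-1}$, we find that
$$2\mathsf A(\lam)+2\mathsf A(\lam')+q(\lam,\lam')J(\mu,\lam)+q(\lam',\lam)J(\mu,\lam')$$
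is a scalar, where $q(\lam,\lam')=\sum_\pm(\tilde\theta'/\tilde\theta)((\lam\pm\lam')/2)$. The alternating sum over the pairs $(\lam,\lam_1)$, $(\lam_1,\lam_3)$, $(\lam_3,\lam_2)$, $(\lam_2,\lam)$ eliminates $\mathsf A$. It expresses $J(\mu,\lam)$ linearly in terms of $J(\mu,\lam_1)$, $J(\mu,\lam_2)$, $J(\mu,\lam_3)$. Hence $\xi(\mu,\lam)\mapsto J(\mu,\lam)$ extends to a linear map $J$ on $\g_\mu$.

Next call either side of \eqref{key} $G$. It is meromorphic in $\lam$ and $\lam'$, being proportional to $Y(\gamma)\kappa_{\gamma\beta}^{h/2}X_e(\beta-\eta)$ on the multiplet. Modulo scalars, the two expressions give
$$G^{-1}\partial_{\lam'}G=f_1J(\beta,\lam),\qquad G^{-1}\partial_\lam G=f_2J(\gamma,\lam'),$$
with the non-zero functions $f_1=\frac12\partial_{\lam'}\log\kappa_{\gamma\beta}(\lam,\lam')$ and $f_2=\frac12\partial_\lam\log\kappa_{\beta\gamma}(\lam',\lam)$. Their compatibility condition is
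\begin{equation}\label{comm}
f_1f_2\,[J(\beta,\lam),J(\gamma,\lam')]=\partial_\lam\bigl(f_1J(\beta,\lam)\bigr)-\partial_{\lam'}\bigl(f_2J(\gamma,\lam')\bigr).
\end{equation}

We now determine the dependence on $\mu$. We have $J(\mu+\nu,\lam)=J(\mu,\lam+\nu)$ for $\nu=\eta$ by \eqref{shift}, and for $\nu=1,\tau$ because the projections $\Pi$ agree. The same holds for $\xi$. So $J(\varphi_b(\,\cdot-\mu)\sigma^b)$ transforms in $\mu$ by the character of $\varphi_b$. By Proposition \ref{iso} its only poles are simple ones at the $w_i$. It is therefore a linear combination of the functions $\varphi_b(w_i-\mu)$ with operator coefficients.

Thus there is a linear map $\varrho:sl_2^{\oplus n}\to\operatorname{End}\cH_{\Lambda,s}$ with
$$J(\xi)=\varrho(\xi(w_1),\dots,\xi(w_n)).$$
The values of the $\xi(\mu,\lam)$ at $(w_1,\dots,w_n)$ span $sl_2^{\oplus n}$, as one sees by taking residues in $\mu$. Comparing \eqref{comm} with the same identity for $\xi$, we conclude that $\varrho$ is a representation.

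By Propositions \ref{iso} and \ref{facedim}, the largest eigenvalue of $J(\mu,\lam)$ is $n$, and it is simple. It occurs in a constituent $\bigotimes_i\operatorname{Sym}^{n_i}\C^2$ with $\sum n_i=n$. There its spectral projection has a pole of order $n_i$ at $\mu=w_i$. But this projection is a constant one conjugated by $\Yh$, so its poles are at most simple. Hence all $n_i=1$, and by Theorem \ref{thm:dim} this constituent is the whole multiplet.

Finally $\iota J(\mu,\lam)\iota=J(\mu+\eta,\lam)$ by \eqref{shift}, and Schur's lemma gives the formula for $t(u)$. This proves (i).

\subsection*{Homogeneous chain}

Let $z_j=0$ and $\tau\in i\R_{>0}$. Then $R(u)^\dagger=R(\bar u)$, and the crossing symmetry gives $t(u)^\dagger=t(-\bar u-\eta)$. So $t(u)$ and $\Sigma$ are simultaneously diagonalizable. It remains to prove regularity and the simplicity of the zeros. The statement about the commutant then follows from (i).

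\smallskip\emph{Regularity.}
Suppose that an eigenvector $\Phi$ has $C_\ell[\Lambda]\equiv0$. We show that $\Theta^2\Phi=0$. Put $\psi=X(\beta)\Phi$ with $\beta$ generic. Then $Z_0\psi=sZ_\ell\psi=0$, so \eqref{rec} gives
$$Z_{\ell-1}\psi=\frac{C_{\ell-1}}{a(\beta+\eta)}Z_1\psi,\qquad
Z_{\ell-1}\psi=sZ_{-1}\psi=-\frac{s\,a(\beta)}{a(\beta+\eta)}Z_1\psi .$$
If $Z_1\psi\ne0$, then $C_{\ell-1}=-sa(\beta)$. Proposition \ref{fusion} then gives $Z_{\ell-1}\psi=0$, which contradicts the second formula. Hence $Z_1\psi=0$, and $\Theta(\mu,\lam^\circ)^2\Phi=0$ identically in $\mu$ and $\lam^\circ$.

Take $\mu=-1/2$ and a real $\lam^\circ\notin\ell^{-1}\Z$, and let $\tau\to0$. For real $x$ the line $\C\phi(x)$ tends to one coordinate axis or the other, according to the sign of $\cos\pi x$. So $\Theta$ tends to a diagonal matrix. Its entry at a spin configuration $(b_j)\in\{\pm1\}^N$ counts the even closed paths which obey
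$$\lam_j=\lam_{j-1}+b_j\eta\operatorname{sgn}\sin\pi\lam_{j-1}.$$
We claim that for each $(b_j)$ this number is positive for an interval of values of $\lam^\circ$.

In terms of $d_j=\operatorname{dist}(\lam_j,2\Z)$ the rule is $d_j=\operatorname{dist}(d_{j-1}+b_j\eta,2\Z)$. So $d_0\mapsto d_N$ is a continuous piecewise linear map of $[0,1]$ to itself, with slopes $\pm1$. It has a fixed point $d_0$, and we show that it is the identity on at least one side of $d_0$. There are three cases.
\begin{itemize}
\item If $d_0\in\{0,1\}$, this is clear.
\item If $0<d_0<1$ and some $d_j\in\{0,1\}$, the map is $d_0+\delta\mapsto d_0\pm|\delta|$ near $d_0$.
\item If no $d_j$ lies in $\{0,1\}$, the slope at $d_0$ is $+1$. For slope $-1$ would give $\lam_N=2p-\lam_0$ with $p\in\Z$. Then $\lam_0-p\in\eta\Z$ because $N$ is even, and the path would pass through $p$.
\end{itemize}
For generic points of this interval, $\lam_N-\lam_0\in2\Z\cap2\eta\Z=2r\Z$. This proves the claim.

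If unit vectors $\Phi$ as above existed for a sequence $\tau\to0$, a limit point of them would be killed by the squares of all these diagonal matrices. By the claim this is impossible. Hence $\det C_\ell[t](\beta)\not\equiv0$ for small $\tau$. This determinant is holomorphic in $\tau$, so the exceptional $\tau$ form a discrete set. For all other $\tau$, every joint eigenvalue is regular by Theorem \ref{thm:dim}.

\smallskip\emph{Simplicity of the zeros.}
Let $n>0$ and $k=m+\ell$. Take a generic $\lam^\circ\in\tau/2+\R$, and consider the commuting family $\ft_\zeta=\zeta A+\zeta^{-1}D$ on $U_k$, with $|\zeta|=1$.

This family is normal. Indeed $[\lam]\doteq e^{-\pi i\lam}\theta_{01}(\lam-\tau/2)$, and $\theta_{01}$ is positive on $\R$. The exponentials in the third weight of \eqref{W} cancel in pairs. Those in the second weight multiply to $\pm\exp(\frac{\pi i}2\sum_{j=1}^N(\lam'_j-\lam_j))$, with a sign depending only on $k$, and a diagonal change of basis removes this exponential. The analogue of \eqref{transp} for the new weights says that $\ft_\zeta(u)^\dagger=\ft_\zeta(-\bar u-\eta)$ for the positive weight $\prod_j\theta_{01}(\lam_j-\tau/2)$.

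Let $\zeta^{2\ell}\ne1$, and let $\chi$ be a left eigenvector of $\ft_\zeta$ with $\chi S=s\chi$. We claim that its section $\omega$ has a zero on $\widehat E$. Insert $\zeta$ and $\zeta^{-1}$ in the last two terms of $\cD$, and $\zeta$ in the last term of $e'$. Then \eqref{wedge} holds. Condition (a) also holds, because $Z^0_3=C_3[\ft]$ was proved before translated paths were identified. There are two cases.
\begin{itemize}
\item If $\cD$ is injective on the generic $\widehat\cV_c$, then $\omega$ lies in a line subbundle of $\wedge^k\widehat\cE\otimes\cL$ which receives a non-zero map from $\wedge^k\widehat\cV\otimes\cL$. The latter bundle is non-trivial of degree $0$. So the former is non-trivial, and $\omega$ has a zero.
\item Otherwise, note that now $\det\mathsf M=\zeta^{2\ell}\ne1$, so $\mathsf M-s$ has rank one everywhere. Then $\ker\cD$ and $\cK/\cI$ are line bundles of the same positive degree. Hence $\widehat\cK$ is defined and has rank $k$, and the proof of Lemma \ref{linear} makes $\omega$ a section of $\det\widehat\cK\otimes\cL$. This bundle has degree $0$. It does not depend on $\zeta$ or the eigenvalue, since $\cE/\cK$ has fixed support and length. It is therefore non-trivial for generic $\lam^\circ$, and this case does not occur.
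\end{itemize}

Let $\zeta\to1$ and take a limit of orthonormal eigenbases. We obtain a basis of the space \eqref{H0} for $j=1$ which consists of $n$ sections, each having a zero. A section of $\widehat\cT\otimes\cL_1$ with a zero gives a non-zero map from a line bundle of degree $0$ to $\widehat\cT$. By \cite{Mu} this map comes from a map of a point into $\cT=\cO_{E'}/(P)$. Up to scalars there is thus only one such section for each distinct zero of $P$. Hence $P$ has $n$ distinct zeros, and the theorem is proved.

\section{Comments}

Every point of finite order on $E$ becomes rational after a change of basis of $\Gamma$, and this changes $R$ only by a scalar and a constant conjugation. So Theorems \ref{thm:dim} and \ref{thm:main} (i) cover all $\eta$ of finite order $\ell\ge3$. The multiplets with $m=0$ correspond to the degenerate space of dimension $\ell\,2^{N/\ell}$ discussed in \cite{D}.

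For spin $1/2$, the paths which span the space of Bethe vectors of \cite{T} are those of winding number zero. By Proposition \ref{iso}, the even ones span in each regular multiplet exactly the zero weight space of $J(\mu,\lam^\circ)$, of dimension $\binom n{n/2}$. The free parameters of the path vectors thus choose a Cartan element of the symmetry algebra.

We have not shown that the exceptional set in Theorem \ref{thm:main} (ii) is empty, and we do not describe eigenvalues with $C_\ell\equiv0$. Chains of odd length or of higher spin are not treated here.

\appendix
\section{Review of the $R$ matrix and intertwining vectors}\label{app}

Theta functions $\theta_{ab}(u)=\theta_{ab}(u;\tau)$ are as in \cite{Mum}, and $[u]=\theta_{11}(u)/\theta_{11}(\eta)$. Our $\eta$ is $2\eta$ in the notation of \cite{T}. With $(\theta^0,\theta^1,\theta^2,\theta^3)=(\theta_{11},\theta_{10},\theta_{00},\theta_{01})$ and the Pauli matrices $\sigma^b$, Baxter's $R$ matrix is
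$$R(u)=\frac12\sum_{b=0}^3\frac{\theta^b(u+\eta/2)}{\theta^b(\eta/2)}\,\sigma^b\otimes\sigma^b .$$
It satisfies the Yang--Baxter equation. The matrix $R(0)$ is the permutation, $R(-\eta)=R(0)-1$, and
$$R(u+1)=-\sigma^1_1R(u)\sigma^1_1,\qquad R(u+\tau)=-e^{-\pi i(2u+\eta+\tau)}\sigma^3_1R(u)\sigma^3_1 .$$
Let $\langle v,v'\rangle=\det(v,v')$, extended multiplicatively to tensor products. The adjoint of $R(u)$ in either factor is $-R(-u-\eta)$. This is the crossing symmetry.

The intertwining vector
$$\phi(x)=C\begin{pmatrix}-\theta_{01}(x/2;\tau/2)\\ \phantom{-}\theta_{00}(x/2;\tau/2)\end{pmatrix}$$
is an even function, and
\begin{equation}\label{phi}
\phi(x+1)=-\sigma^1\phi(x),\qquad\phi(x+\tau)=-e^{-\pi i(x+\tau/2)}\sigma^3\phi(x).
\end{equation}
The constant $C$ is chosen so that
\begin{equation}\label{det}
\langle\phi(x),\phi(y)\rangle=[(x+y)/2]\,[(x-y)/2].
\end{equation}

With $u=x-y$, Baxter's vertex--face relations \cite{bax73} read
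\begin{equation}\label{face}
\begin{aligned}
R(u)\,\phi(\lam+\eta+x)\otimes\phi(\lam+y)&=[u+\eta]\,\phi(\lam+x)\otimes\phi(\lam+\eta+y),\\
R(u)\,\phi(-\lam-\eta+x)\otimes\phi(\lam+y)&=\frac{[u][\lam+\eta]}{[\lam]}\,\phi(-\lam+x)\otimes\phi(\lam-\eta+y)\\
&\quad+\frac{[\lam-u]}{[\lam]}\,\phi(\lam+x)\otimes\phi(-\lam-\eta+y).
\end{aligned}
\end{equation}
To check them, note that the two sides have the same quasi-periodicity in $x$ and agree at $u=0$ and $u=-\eta$. We use them with $\lam$ replaced by $\eps\lam$. The first relation, the evenness of $\phi$ and the crossing symmetry give
\begin{equation}\label{tri}
\begin{aligned}
R(-y)\,\phi(\lam+\eps\eta)\otimes\phi(\eps\lam+y)&=[\eta-y]\,\phi(\lam)\otimes\phi(\eps\lam+y+\eta),\\
\bigl\langle\phi(\lam),\,R(-y)\,v\otimes\phi(\eps\lam+y)\bigr\rangle_1&=[-y]\,\langle\phi(\lam+\eps\eta),v\rangle\,\phi(\eps\lam+y-\eta),
\end{aligned}
\end{equation}
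where $\langle\,,\rangle_1$ pairs in the first factor.

\end{document}
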